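\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\comm}[2]{[#1,#2]}

\title[An Elementary Commutator Bound]
{An Elementary Dimension-Independent Commutator Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shen, Wang, and Zhi that a
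trace-zero matrix $A\in M_n(\C)$ can be written as $BC-CB$ with
$\norm B\norm C\le K\norm A$, where $K$ does not depend on $n$.
The proof gives $K=100$ and a normal factor $B$. It rests on one
observation: in even dimension, any two Hermitian matrices can be
compressed to a common subspace and to its orthogonal complement so
that their traces are halved and their spectral spreads are at least
halved. An induction on the dimension then finishes the proof. No
paving theorem, expander, or fixed-point argument is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\norm{\cdot}$ for the operator norm, $\tr$ for the
unnormalized trace, and $\comm BC$ for $BC-CB$. The Hermitian parts of
$A\in M_n(\C)$ are $\Rea A=(A+A^*)/2$ and $\Ima A=(A-A^*)/(2\ii)$.
If $P_V$ is the orthogonal projection onto a subspace $V$, then
$A_V=P_VA|_V$ is the compression of $A$ to $V$.

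Johnson, Ozawa, and Schechtman~\cite{JOS} raised the question of
whether a trace-zero $A\in M_n(\C)$ is always a commutator $\comm BC$
with $\norm B\norm C\le K\norm A$ and $K$ independent of $n$. They
proved this with $K_\varepsilon n^\varepsilon$ in place of $K$, for
each $\varepsilon>0$, and with $B$ normal. Ravichandran and
Srivastava~\cite{RS} lowered the bound to $300e^{9\sqrt{\log n}}$.

The question was answered affirmatively by Shen, Wang, and
Zhi~\cite[Theorem~1.1]{SWZ}. Tran~\cite{Tran} gave another proof, which
also covers real matrices, and Wang~\cite{Wang} extended the theorem to
finite von Neumann algebras. Both matrix proofs divide into two cases.
One case uses the vector-selection theorem of Marcus, Spielman, and
Srivastava~\cite{MSS}. The other uses a quadratic matrix equation and
repeated similarities in~\cite{SWZ}, and paving and quantum expanders
in~\cite{Tran}.

The proof given here treats all trace-zero matrices in the same way and
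uses only basic linear algebra and calculus. It also yields a small
constant and a normal factor, neither of which is asserted
in~\cite{SWZ} or~\cite{Tran}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $A\in M_n(\C)$ have trace zero. Then there are
$B,C\in M_n(\C)$ such that
\begin{equation}\label{eq:main}
A=\comm BC,\qquad \norm B\norm C\le100\norm A.
\end{equation}
Moreover, $B$ can be chosen normal, with eigenvalues that depend only
on $n$.
\end{theorem}

The eigenvectors of $B$ must be allowed to depend on $A$. If $B$ is
required to be diagonal in the standard basis, a loss of order
$\sqrt{\log n}$ occurs even for matrices with zero
diagonal~\cite[Theorem~1.2(iii)]{SWZ}. A loss of that order also occurs
if $A$ and $C$ are measured in the Frobenius norm, as Angel and
Schechtman showed~\cite{AS}.

Our second result is the tool that chooses these eigenvectors. The
\emph{spread} of a Hermitian matrix $H$ is
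\[
s(H)=\lambda_{\max}(H)-\lambda_{\min}(H).
\]
It is the length of the interval $\{v^*Hv:\norm v=1\}$, so it does not
increase under compression.

\begin{theorem}\label{thm:halving}
Let $m\ge1$, and let $H,G\in M_{2m}(\C)$ be Hermitian. There is a
subspace $V$ of dimension $m$ such that, for both $W=V$ and
$W=V^\perp$,
\begin{equation}\label{eq:halving}
\begin{aligned}
\tr H_W&=\tfrac12\tr H,&\qquad s(H_W)&\le\tfrac12s(H),\\
\tr G_W&=\tfrac12\tr G,&\qquad s(G_W)&\le\tfrac12s(G).
\end{aligned}
\end{equation}
\end{theorem}

If $r$ is a power of two dividing $n$, repeated use of
Theorem~\ref{thm:halving} splits every trace-zero $A\in M_n(\C)$ into
$r$ trace-zero compressions of norm at most $4\norm A/r$. For
coordinate subspaces, the order $r^{-1/2}$ cannot be
improved~\cite[Theorem~1.2(i)]{SWZ}.

\subsection{Proof strategy and outline}

We follow the recursive scheme of Johnson, Ozawa, and
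Schechtman~\cite{JOS}; see also~\cite[Section~6]{RS}. One represents
the diagonal blocks of $A$ as commutators, shrinks and translates their
first factors so that the spectra are separated, and solves Sylvester
equations for the other blocks. With $r$ blocks this costs a factor of
order $\sqrt r$. Shen, Wang, and Zhi~\cite[Proposition~3.9]{SWZ} and
Tran~\cite{Tran} overcome that cost with compressions of norm
$O(\norm A/r)$, which they construct for restricted classes of
matrices. Theorem~\ref{thm:halving} supplies such compressions without
those restrictions, so no second case remains.

Section~\ref{sec:halving} proves Theorem~\ref{thm:halving} by combining
two classical ideas. The spread of one Hermitian matrix is reduced by
exchanging its upper and lower spectral subspaces, as in Dixmier's
averaging argument~\cite{Dixmier}; related eigenvalue averages appear
in~\cite[Section~3.2]{SWZ} and~\cite[Lemma~1.1]{Burgstaller}. The
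geometry of two subspaces~\cite{Halmos} lets us do this for two
matrices at once. We have not found this combination in the literature.
Section~\ref{sec:main} carries out the recursion and proves
Theorem~\ref{thm:main}. All the facts needed are proved below, and the
citations serve only as attribution.

\section{Compressions with half the spread}\label{sec:halving}

In this section we attach a Hermitian unitary to each of $H$ and $G$,
and we find a subspace that both unitaries carry onto its orthogonal
complement. This subspace satisfies Theorem~\ref{thm:halving}. We then
adapt the result to trace-zero matrices of arbitrary size.

\subsection{Exchanging a subspace with its complement}

The first lemma can be read off from the canonical form of two
projections~\cite{Halmos}. A direct proof is equally short.

\begin{lemma}\label{lem:swap}
If $X,Y\in M_{2m}(\C)$ are Hermitian unitaries of trace zero, then there
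is a subspace $V$ with $XV=YV=V^\perp$.
\end{lemma}

\begin{proof}
Put $U=XY$ and $E_\lambda=\ker(U-\lambda I)$ for $|\lambda|=1$. Since
$U$ is unitary, $\C^{2m}$ is the orthogonal sum of the spaces
$E_\lambda$. The identities $XUX=YUY=U^{-1}$ show that $X$ and $Y$ both
map $E_\lambda$ onto $E_{\bar\lambda}$. Hence both exchange
\[
N=\bigoplus_{\Ima\lambda>0}E_\lambda
\qquad\text{and}\qquad
N'=\bigoplus_{\Ima\lambda<0}E_\lambda,
\]
and both preserve $E_1$ and $E_{-1}$.

Let $t_\pm$ be the trace of $X$ on $E_{\pm1}$. On that space
$Y=XU=\pm X$, while $N\oplus N'$ contributes nothing to the trace of
$X$ or of $Y$. Thus
\[
0=\tr X=t_++t_-,\qquad 0=\tr Y=t_+-t_-,
\]
and so $t_+=t_-=0$. It follows that $E_1$ has an orthonormal basis
$e_1,\ldots,e_k$, $f_1,\ldots,f_k$, possibly empty, with $Xe_j=e_j$ and
$Xf_j=-f_j$. Let $N_+$ be the span of the vectors $e_j+f_j$. Both $X$
and $Y$ map $N_+$ onto the span of the vectors $e_j-f_j$, which is its
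orthogonal complement in $E_1$. The same construction gives
$N_-\subseteq E_{-1}$. Take $V=N\oplus N_+\oplus N_-$.
\end{proof}

\subsection{Halving traces and spreads}

We apply the lemma to the unitaries that separate the upper half of
each spectrum from the lower half.

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Let $u_1,\ldots,u_{2m}$ be an orthonormal eigenbasis of $H$, with
eigenvalues $\lambda_1\ge\cdots\ge\lambda_{2m}$. Define
\[
Xu_j=u_j\quad(j\le m),\qquad Xu_j=-u_j\quad(j>m).
\]
Then $X$ is a trace-zero Hermitian unitary that commutes with $H$.
Define $Y$ from $G$ in the same way, and take $V$ from
Lemma~\ref{lem:swap}.

The unitary $X$ maps $V$ onto $V^\perp$ and commutes with $H$. Hence
$\dim V=m$, and $H_V$ is unitarily equivalent to $H_{V^\perp}$. The two
compressions therefore have the same spread, and each has trace
$\frac12\tr H$.

Let $v=\sum_jc_ju_j$ be a unit vector in $V$. Since $v^*Xv=0$,
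\[
\sum_{j\le m}|c_j|^2=\sum_{j>m}|c_j|^2=\frac12.
\]
As $v^*Hv=\sum_j\lambda_j|c_j|^2$, we obtain
\[
\frac{\lambda_m+\lambda_{2m}}2\le v^*Hv
\le\frac{\lambda_1+\lambda_{m+1}}2.
\]
Consequently,
\[
s(H_V)\le\frac{\lambda_1-\lambda_{2m}}2
-\frac{\lambda_m-\lambda_{m+1}}2\le\frac12s(H).
\]
The same argument, with $Y$ in place of $X$, applies to $G$.
\end{proof}

\subsection{Trace-zero matrices of arbitrary size}

For $A\in M_n(\C)$, put
\begin{equation}\label{eq:w}
w(A)=s(\Rea A)+s(\Ima A)\le4\norm A.
\end{equation}
Taking Hermitian parts commutes with compression, so $w(A_V)\le w(A)$
for every nonzero subspace $V$. In odd dimension we remove one vector
before halving. This is the usual first step toward a zero
diagonal~\cite{Fillmore}.

\begin{corollary}\label{cor:split}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$, and let $A\in M_n(\C)$ have
trace zero. There is an orthogonal decomposition
$\C^n=V_1\oplus V_2\oplus V_3$, with dimensions $m$, $n-2m$, $m$, such
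that $A_{V_2}=0$ and
\begin{equation}\label{eq:split}
\tr A_{V_j}=0,\qquad w(A_{V_j})\le\tfrac12w(A)\qquad(j=1,3).
\end{equation}
\end{corollary}

\begin{proof}
If $n$ is even, put $V_2=\{0\}$. If $n$ is odd, let $u_1,\ldots,u_n$ be
an orthonormal eigenbasis of $\Rea A$, and consider the unit vectors
\[
v=n^{-1/2}\sum_{j=1}^n\zeta_ju_j,\qquad |\zeta_1|=\cdots=|\zeta_n|=1.
\]
Each satisfies $v^*(\Rea A)v=\tr(\Rea A)/n=0$. The continuous real
function $v^*(\Ima A)v$ has mean $\tr(\Ima A)/n=0$ over the connected
torus of phases, so it vanishes somewhere. For that choice $v^*Av=0$,
and we put $V_2=\C v$.

In either case, the compression of $A$ to the $2m$-dimensional space
$V_2^\perp$ has trace zero. Apply Theorem~\ref{thm:halving} to its two
Hermitian parts to obtain $V_2^\perp=V_1\oplus V_3$.
\end{proof}

\section{The normal factor and proof of the main theorem}
\label{sec:main}

We now define a diagonal matrix $D_n$ whose block sizes match those in
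Corollary~\ref{cor:split}. The factor $B$ in Theorem~\ref{thm:main}
will be a unitary conjugate of $D_n$.

\subsection{Separated diagonal blocks}

Set $D_1=(0)$. For $n\ge2$ and $m=\lfloor n/2\rfloor$, set
\begin{equation}\label{eq:D}
D_n=\diag(B_1,B_2,B_3),\qquad
B_1=16I+\tfrac{3\ii}5D_m,\quad
B_2=0,\quad
B_3=-16I+\tfrac{3\ii}5D_m,
\end{equation}
where $B_2$ has size $n-2m$ and is absent when $n$ is even.

Multiplication by $3\ii/5$ maps the rectangle
$R=[-25,25]+\ii[-15,15]$ onto $[-9,9]+\ii[-15,15]$. By induction, the
diagonal entries of every $D_n$ lie in $R$, so that
\begin{equation}\label{eq:Dnorm}
\norm{D_n}\le\sqrt{25^2+15^2}=\sqrt{850}.
\end{equation}
Moreover, the diagonal entries of $B_1$, $B_2$, $B_3$ have real parts
in
\begin{equation}\label{eq:gaps}
[7,25],\qquad\{0\},\qquad[-25,-7],
\end{equation}
respectively. The next estimate uses this separation. Its proof is the
integral formula of Heinz; see~\cite[Section~9]{BR}.

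\begin{lemma}\label{lem:sylvester}
Let $S\in M_p(\C)$ and $T\in M_q(\C)$ be diagonal. Suppose that the real
parts of their diagonal entries lie, respectively, in two intervals at
distance $\delta>0$ from each other. For every $p\times q$ matrix $F$,
there is a matrix $Z$ with
\[
SZ-ZT=F,\qquad\norm Z\le\norm F/\delta.
\]
\end{lemma}

\begin{proof}
After changing the signs of $S$, $T$, and $F$ if necessary, we have
$\Rea S\ge(a+\delta)I$ and $\Rea T\le aI$ for some real $a$. For
$t\ge0$, the matrix $F(t)=e^{-tS}Fe^{tT}$ then satisfies
\[
\norm{F(t)}\le e^{-\delta t}\norm F,\qquad SF(t)-F(t)T=-F'(t).
\]
Thus $Z=\int_0^\infty F(t)\,dt$ has both required properties.
\end{proof}

\subsection{Proof of the main theorem}

The induction bounds the second factor in terms of $w(A)$, the quantity
that Corollary~\ref{cor:split} halves.

\begin{proposition}\label{prop:induction}
For every $n\ge1$ and every trace-zero $A\in M_n(\C)$, there is an
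orthonormal basis of $\C^n$ in which
\begin{equation}\label{eq:induction}
A=\comm{D_n}C\qquad\text{for some $C$ with}\qquad
\norm C\le\tfrac67w(A).
\end{equation}
\end{proposition}

\begin{proof}
We use strong induction on $n$. If $n=1$, then $A=0$ and we take $C=0$.
Let $n\ge2$, put $w=w(A)$, and write $A=(A_{jk})$ in the decomposition
of Corollary~\ref{cor:split}. Blocks with an index $2$ are omitted when
$n$ is even.

By \eqref{eq:split} and the induction hypothesis, $V_1$ and $V_3$ have
orthonormal bases in which
\[
A_{jj}=\comm{D_m}{C_j},\qquad\norm{C_j}\le\tfrac37w\qquad(j=1,3).
\]
Fix these bases, and a unit vector in $V_2$ if $n$ is odd. Set
$C_{jj}=\frac5{3\ii}C_j$ for $j=1,3$, and $C_{22}=0$. Since $A_{22}=0$
and scalar matrices commute with $C_{jj}$, definition \eqref{eq:D} gives
\begin{equation}\label{eq:diagonal}
B_jC_{jj}-C_{jj}B_j=A_{jj},\qquad\norm{C_{jj}}\le\tfrac57w
\qquad(j=1,2,3).
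\end{equation}

Let $\alpha$ and $\beta$ be the averages of the largest and smallest
eigenvalues of $\Rea A$ and of $\Ima A$, respectively. Subtracting a
scalar matrix leaves the off-diagonal blocks unchanged, so for $j\ne k$,
\[
\norm{A_{jk}}\le\norm{A-(\alpha+\ii\beta)I}
\le\tfrac12s(\Rea A)+\tfrac12s(\Ima A)=\tfrac12w.
\]
By \eqref{eq:gaps} and Lemma~\ref{lem:sylvester}, there are blocks
$C_{jk}$ with
\begin{equation}\label{eq:offdiagonal}
B_jC_{jk}-C_{jk}B_k=A_{jk},\qquad\norm{C_{jk}}\le\tfrac1{14}w
\qquad(j\ne k).
\end{equation}
Equations \eqref{eq:diagonal} and \eqref{eq:offdiagonal} say that
$C=(C_{jk})$ satisfies $\comm{D_n}C=A$.

Split $C$ into three parts according to the residue of $k-j$ modulo
$3$. Each part has at most one nonzero block in every block row and
block column, so its norm is the largest norm of its blocks. Therefore
\[
\norm C\le\Bigl(\frac57+\frac1{14}+\frac1{14}\Bigr)w=\frac67w.
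\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be the operator whose matrix is $D_n$ in the basis given by
Proposition~\ref{prop:induction}. Then $B$ is normal, its eigenvalues
depend only on $n$, and $A=\comm BC$. By \eqref{eq:w},
\eqref{eq:Dnorm}, and \eqref{eq:induction},
\[
\norm B\norm C\le\sqrt{850}\cdot\frac67\cdot4\norm A\le100\norm A,
\]
because $850\cdot24^2=489600<700^2$.
\end{proof}

The ratio $3/5$ in \eqref{eq:D} was chosen to keep the arithmetic
simple. Any ratio $\theta$ with $1/2<\theta<1/\sqrt2$ gives a bound
independent of $n$. The inequality $\theta<1/\sqrt2$ lets two rotated
copies of $[-1,1]+\ii[-\theta,\theta]$, scaled by $\theta$, fit inside
that rectangle with a gap between them. The inequality $\theta>1/2$
ensures that halving $w(A)$ outweighs the factor $1/\theta$ lost in the
diagonal blocks of $C$. The best constant in \eqref{eq:main} is not
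determined here.

\section*{Declaration of Generative AI}

The argument and the text of this paper were produced by an AI system.
The proofs have not been checked in a proof assistant.

\end{document}
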